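\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,xcolor,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\def\CC{\mathbb{C}}
\def\NN{\mathbb{N}}
\def\BB{\mathbb{B}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cO{\mathcal{O}}
\def\cW{\mathcal{W}}
\def\cX{\mathcal{X}}
\def\q{\mathfrak{q}}
\def\qq{\mathfrak{q}^+}
\def\gl{\mathfrak{gl}}
\def\g{\mathfrak{g}}
\def\se{\mathsf{e}}
\def\sff{\mathsf{f}}
\def\sk{\mathsf{k}}
\def\te{\tilde e}
\def\tf{\tilde f}
\def\tk{\tilde k}
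\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\End}{End}

\begin{document}
\title{Clifford monodromy and highest weight crystals\\ for Schur $Q$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marberg and Tong proved a highest weight theorem for a category of $\qq_n$-crystals whose connected normal objects have Schur $Q$-polynomials as characters. They asked how these crystals and their tensor product arise from the quantum queer superalgebra. We answer this question with a stronger form of their theorem. A queer crystal basis attaches a vector space to each vertex of a crystal, and we define raising and lowering operators on the endomorphisms of these spaces. Bases compatible with these operators always exist, are unique up to automorphism, and are normal $\qq_n$-crystals. Their tensor products obey Marberg and Tong's rule. The realization proposed originally, by splitting the spaces themselves, is possible only for highest weights with at most one nonzero part. The proofs rest on a computation of the monodromy of the Kashiwara operators. This also extends the highest weight theorem from primed words to words with any number of colors.
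\end{abstract}

\section{Introduction}

\subsection{Overview}

A highest weight theory for crystals usually has two halves. The combinatorial half classifies the connected components of the tensor powers of a standard crystal. The algebraic half extracts the same graphs from modules over a quantum group, and derives their tensor product from the comultiplication. Both halves are due to Kashiwara \cite{Kas} for $\gl_n$, and to Grantcharov, Jung, Kang, Kashiwara, and Kim \cite{G10,G14,G15} for the queer Lie superalgebra $\q_n$.

For the $\qq_n$-crystals of Marberg and Tong \cite{MT}, only the combinatorial half has been available. This article supplies the algebraic half, in a form that implies the combinatorial one, and then generalizes the latter. We fix an integer $n\geq 2$ throughout.

\subsection{Crystals for Schur $P$-functions and Schur $Q$-functions}

Let $I:=\{\bar 1,1,2,\dots,n-1\}$. The edges of a $\q_n$-crystal are labeled by $I$. The connected normal $\q_n$-crystals $B(\lambda)$ are indexed by strict partitions $\lambda\in\NN^n$, and their characters are the Schur $P$-polynomials $P_\lambda=P_\lambda(x_1,\dots,x_n)$.

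A $\qq_n$-crystal has one more edge label, $0$. The standard $\qq_n$-crystal $\BB_n^+$ consists of an unprimed and a primed copy of the standard $\q_n$-crystal, joined by an edge $1\xrightarrow{0}1'$. Its tensor powers are formed by a rule that moves primes between the factors. Write $\ell(\lambda)$ for the number of nonzero parts of $\lambda$, and let $Q_\lambda:=2^{\ell(\lambda)}P_\lambda$.

\begin{theorem}[{\cite[Thm.~1.5]{MT}}]\label{mt-thm}
Up to isomorphism, there is exactly one connected normal $\qq_n$-crystal for each strict partition $\lambda\in\NN^n$, and there are no others. It has character $Q_\lambda$ and a unique highest weight element, of weight $\lambda$.
\end{theorem}

A crystal basis $(L,B,l)$ of a polynomial $U_q(\q_n)$-module consists of a lattice $L$, a $\q_n$-crystal $B$, and a decomposition $L/qL=\bigoplus_{b\in B}l_b$. The Kashiwara operators $\te_i$ and $\tf_i$ for $i\in I$ move the spaces $l_b$ along the edges of $B$. One further odd operator $\tk$ preserves each $l_b$.

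Marberg and Tong suggest in \cite[\S1.4]{MT} that their crystals should come from finer decompositions of the spaces $l_b$, with $\tk$ producing the $0$-edges. They leave open both the definition of such an extended crystal basis and the algebraic origin of their tensor product.

\subsection{Extended crystal bases}

Our solution is to decompose the endomorphism algebras of the spaces $l_b$. Given a crystal basis $(L,B,l)$, let $\cE:=\bigoplus_{b\in B}\End(l_b)$. For a homogeneous element $x\in\End(l_b)$ of parity $|x|$, set
\begin{equation}\label{EF-eq}
\begin{aligned}
E_i(x)&:=\te_i\,x\,\te_i^{-1}, & F_i(x)&:=\tf_i\,x\,\tf_i^{-1}\qquad(i\in I),\\
E_0(x)&:=\tfrac12\bigl(\tk x-(-1)^{|x|}x\tk\bigr),\qquad & F_0(x)&:=\tfrac12\bigl(\tk x+(-1)^{|x|}x\tk\bigr).
\end{aligned}
\end{equation}
In the first line $\te_i$ and $\tf_i$ are restricted to $l_b$. Each restriction is zero or an isomorphism onto another summand, and when it is zero the corresponding value is defined to be $0$.

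\begin{definition}\label{ext-def}
An \defn{extension} of $(L,B,l)$ is a set $\cB$ of linearly independent lines in $\cE$ such that:
\begin{itemize}
\item[(E1)] Each line is spanned by a homogeneous element of some $\End(l_b)$, and every $b\in B$ occurs.
\item[(E2)] Each operator in \eqref{EF-eq} sends each line in $\cB$ to a line in $\cB$ or to zero.
\end{itemize}
The extension is \defn{complete} if it spans $\cE$. We regard $\cB$ as a crystal whose operators $e_i$, $f_i$ are induced by $E_i$, $F_i$, and in which a line in $\End(l_b)$ has weight $\wt(b)$.
\end{definition}

This definition involves neither the $\qq_n$-crystal axioms nor any normality hypothesis. The following is our main result.

\begin{theorem}\label{main-thm}
Let $(L,B,l)$ be a crystal basis of a polynomial $U_q(\q_n)$-module.
\begin{enumerate}
\item[(a)] Every extension is a normal $\qq_n$-crystal. Each of its components lying over a copy of $B(\lambda)$ has character $Q_\lambda$ and a unique highest weight element, of weight $\lambda$. The isomorphism class of this component depends only on $\lambda$.
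\item[(b)] The identity maps of the spaces $l_b$ generate an extension with one component over each component of $B$. Every finite normal $\qq_n$-crystal arises in this way from some crystal basis.
\item[(c)] A complete extension exists. It is unique up to a linear automorphism of $\cE$ that preserves each $\End(l_b)$ and commutes with the operators \eqref{EF-eq}.
\item[(d)] If $\cB$ and $\cB'$ extend crystal bases of $M$ and $M'$, then the tensor products of their lines extend the product crystal basis of $M\otimes M'$. The resulting crystal is the $\qq_n$-crystal $\cB\otimes\cB'$ of \cite{MT}.
\end{enumerate}
\end{theorem}

For the vector representation, the extension in part (b) is $\BB_n^+$. Theorem~\ref{mt-thm} is therefore the case of part (a) in which the extension is $(\BB_n^+)^{\otimes m}$.

The passage from $l_b$ to $\End(l_b)$ is necessary. Section~\ref{obstruct-sect} defines a \defn{splitting} of a module to be a decomposition of the kind suggested in \cite{MT}. The definition allows any lattice, and allows any elements of $U_q(\q_n)$ in place of the Kashiwara operators.

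\begin{theorem}\label{split-thm}
A polynomial highest weight $U_q(\q_n)$-module with highest weight $\lambda$ has a splitting indexed by a normal $\qq_n$-crystal if and only if $\ell(\lambda)\leq 1$.
\end{theorem}

For $n\geq3$ we also show that no Lie superalgebra containing $\gl_n$ has a doubled vector representation whose tensor powers have only Schur $Q$-polynomials as irreducible characters; see Proposition~\ref{lie-prop}.

\subsection{Colored crystals}

The same methods show that Theorem~\ref{mt-thm} does not depend on there being two kinds of letters. One may replace the edge $1\xrightarrow{0}1'$ by any finite crystal-like graph $C$, which we call a \defn{palette}. Words whose letters carry colors from $C$ then form a crystal, and this leads to a notion of \defn{normal $C$-crystal}. The definitions are in Section~\ref{words-sect}.

\begin{theorem}\label{color-thm}
Let $C$ be a connected palette with $r$ colors and a unique source. Each connected normal $C$-crystal has a unique highest weight element. The weight of this element is a strict partition $\lambda$, and the crystal has character $r^{\ell(\lambda)}P_\lambda$. All strict partitions in $\NN^n$ occur, and a finite normal $C$-crystal is determined up to isomorphism by its character.
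\end{theorem}

A single vertex gives the $\q_n$-crystals and a single edge gives the $\qq_n$-crystals. Section~\ref{color-sect} describes the connected normal $C$-crystals for every palette, connected or not. It is observed in \cite[\S3.3]{MT} that a normal $\qq_n$-crystal need not be normal as a $\q_n$-crystal. The palette with two isolated vertices determines exactly what happens.

\begin{corollary}\label{branch-cor}
After its $0$-edges are deleted, the connected normal $\qq_n$-crystal of highest weight $\lambda$ has $\ell(\lambda)+1$ components. Their characters are $\binom{\ell(\lambda)}{k}P_\lambda$ for $0\leq k\leq\ell(\lambda)$, and the $k$th is a normal $\q_n$-crystal if and only if $k\in\{0,\ell(\lambda)\}$.
\end{corollary}

\subsection{Comparison with earlier work}

The proof of Theorem~\ref{mt-thm} in \cite{MT} uses involution words and shifted tableaux. A second proof in \cite{MT2} uses primed decomposition tableaux. Demazure subcrystals are studied in \cite{MS}, and a $K$-theoretic version of $\q_n$-crystals in \cite{M}. These works are combinatorial, and we know of no earlier derivation of $\qq_n$-crystals from representations. The shifted tableau crystals of Gillespie, Levinson, and Purbhoo \cite{GLP} are different objects, which we do not treat.

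From \cite{MT} we use the definitions and the word model, but not Theorem~\ref{mt-thm}. Our essential input is the theory of crystal bases in \cite{G10,G14,G15}. Two classical ideas also enter. The highest weight space of a queer module is a Clifford module \cite{GJKK,Ser}, and differences of Clifford generators lift transpositions, as in Schur's spin representations \cite{Schur}.

The new ingredient is Theorem~\ref{mono-thm}. It says that each $l_b$ over $B(\lambda)$ carries $\ell(\lambda)$ Clifford generators, canonical up to sign, which closed walks in the crystal permute in all possible ways. These generators play the role of the cycles that can be marked in \cite{MT}, and of the entries that can be primed in \cite{MT2}.

\subsection{Outline}

Section~\ref{prelim-sect} collects definitions and the results that we quote. Section~\ref{tensor-sect} computes the Kashiwara operators on tensor products as linear maps, and Section~\ref{mono-sect} finds their monodromy. Theorems~\ref{color-thm}, \ref{main-thm}, and \ref{split-thm} are proved in Sections~\ref{color-sect}, \ref{ext-sect}, and \ref{obstruct-sect}, respectively.

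\section{Preliminaries}\label{prelim-sect}

Let $\NN:=\{0,1,2,\dots\}$ and $[m]:=\{1,2,\dots,m\}$.

\subsection{Clifford algebras}

The word \defn{homogeneous} always refers to the $\mathbb{Z}/2$-grading of a superspace. Tensor products of maps follow the sign rule $(x\otimes y)(v\otimes w)=(-1)^{|y||v|}xv\otimes yw$. Homogeneous maps $x$ and $y$ \defn{supercommute} if $xy=(-1)^{|x||y|}yx$.

\begin{lemma}\label{cliff-lem}
Let $\gamma_1,\dots,\gamma_\ell$ be anticommuting odd involutions of a nonzero complex superspace $T$. For $S\subseteq[\ell]$ let $\gamma_S$ be the ordered product of the $\gamma_i$ with $i\in S$. Let $Z\subseteq\End(T)$ be the span of the homogeneous maps that supercommute with every $\gamma_i$.
\begin{enumerate}
\item[(a)] One has $\End(T)=\bigoplus_S\gamma_SZ$, so the $\gamma_S$ are linearly independent. A homogeneous map $x$ lies in one of the summands if $\gamma_ix=\pm x\gamma_i$ for each $i$.
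\item[(b)] If $j\neq k$, then $(\gamma_j-\gamma_k)^2=2$. Conjugation by $\gamma_j-\gamma_k$ sends $\gamma_j\mapsto-\gamma_k$ and $\gamma_k\mapsto-\gamma_j$. It fixes, up to sign, every homogeneous map that supercommutes with $\gamma_j$ and $\gamma_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The maps $\tau_i(x):=(-1)^{|x|}\gamma_ix\gamma_i$ are commuting involutive algebra automorphisms with common fixed space $Z$. As $\tau_i$ negates $\gamma_i$ and fixes the other $\gamma_j$, their simultaneous eigenspaces are the spaces $\gamma_SZ$. This proves (a), and (b) is a direct calculation.
\end{proof}

\subsection{Crystals of words}\label{words-sect}

Each crystal below is a set $\cB$ with a weight map $\wt:\cB\to\NN^n$ and operators $e_i,f_i:\cB\to\cB\sqcup\{0\}$, such that $f_i(b)=b'$ if and only if $e_i(b')=b$. In that case its graph has an edge $b\xrightarrow{i}b'$. The \defn{character} is $\sum_bx^{\wt(b)}$, and an \defn{isomorphism} is a weight-preserving isomorphism of labeled graphs. Let $\varepsilon_i(b)$ and $\varphi_i(b)$ be the numbers of times that $e_i$ and $f_i$ can be applied to $b$ without reaching $0$.

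Let $\cW_n(m)$ be the set of words of length $m$ with letters in $[n]$. The weight of a word records the multiplicities of its letters. For $i\in[n-1]$, read each $i+1$ as a left parenthesis and each $i$ as a right parenthesis. Then $f_i$ changes the last unmatched $i$ to $i+1$, and $e_i$ changes the first unmatched $i+1$ to $i$. The operator $f_{\bar1}$ changes the first letter belonging to $\{1,2\}$ from $1$ to $2$. An operator gives $0$ if its instruction cannot be carried out. A $\q_n$-crystal is \defn{normal} if each of its components is isomorphic to a component of some $\cW_n(m)$.

For $i\in[n-1]$ let $\sigma_i$ be the involution that reverses every maximal path of $i$-edges. It exchanges coordinates $i$ and $i+1$ of the weight. Put $e_{\bar i}:=\sigma_{i-1}\sigma_ie_{\overline{i-1}}\sigma_i\sigma_{i-1}$ for $2\leq i<n$. An element is \defn{$\q_n$-highest} if it is killed by $e_i$ and $e_{\bar i}$ for all $i\in[n-1]$.

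\begin{theorem}[{See \cite[\S1]{G14} and \cite[Thm.~1.3]{MT}}]\label{q-thm}
The connected normal $\q_n$-crystals $B(\lambda)$ are indexed, up to isomorphism, by the strict partitions $\lambda\in\NN^n$.
\begin{enumerate}
\item[(a)] The crystal $B(\lambda)$ has character $P_\lambda$. Its unique element $b_\lambda$ of weight $\lambda$ is its only $\q_n$-highest element.
\item[(b)] Each component of $\cW_n(m)$ isomorphic to $B(\lambda)$ contains a word of weight $(\lambda_n,\dots,\lambda_1)$ in which the weight of every prefix is the reverse of a strict partition.
\end{enumerate}
\end{theorem}

Part (b) is the description of lowest weight vectors in \cite{G14}, where words are read in the opposite direction.

A \defn{palette} is a finite nonempty set $C$ of \defn{colors} with maps $e_s,f_s:C\to C\sqcup\{0\}$, such that $f_s(y)=y'$ if and only if $e_s(y')=y$. Here $s$ runs over a set $J$ disjoint from $I$. A \defn{source} is a color killed by every $e_s$.

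\begin{definition}
Let $\cW_n^C(m)$ be the set of pairs $(w,\chi)$ with $w\in\cW_n(m)$ and $\chi:[m]\to C$, weighted by $\wt(w)$. This is a crystal with edge labels $I\sqcup J$ under the following rules.
\begin{itemize}
\item For $i\in[n-1]$, the operator $f_i$ acts on $w$ and leaves $\chi$ unchanged.
\item The operator $f_{\bar1}$ acts on $w$. If $w$ has at least two letters equal to $1$, then it also exchanges the colors in the positions of the first two.
\item For $s\in J$, the operator $f_s$ acts on the color of the first $1$ in $w$. It gives $0$ if $w$ has no $1$.
\end{itemize}
A crystal is a \defn{normal $C$-crystal} if each of its components is isomorphic to a component of some $\cW_n^C(m)$. A \defn{highest weight element} is a $\q_n$-highest element $b$ with $e_s\sigma_1\sigma_2\cdots\sigma_{i-1}(b)=0$ for all $s\in J$ and $i\in[n]$.
\end{definition}

Let $C^+$ be the palette $\text{unprimed}\xrightarrow{0}\text{primed}$. Then $\cW_n^{C^+}(m)$ is the word model for $(\BB_n^+)^{\otimes m}$ in \cite[\S4.1]{MT}. Thus the \defn{normal $\qq_n$-crystals} are the normal $C^+$-crystals, and our notion of highest weight agrees with the one in \cite{MT}.

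The tensor product of $\qq_n$-crystals \cite[Thm.~3.14]{MT} is defined as follows. Weights add. For $i\in[n-1]$, the operator $f_i$ acts on the first factor of $x\otimes y$ if $\varepsilon_i(x)\geq\varphi_i(y)$, and on the second otherwise. The operator $f_0$ acts on the first factor if $\wt(x)_1>0$, and on the second otherwise. Finally,
\begin{equation}\label{mt-eq}
f_{\bar1}(x\otimes y)=\begin{cases}
x\otimes f_{\bar1}(y)&\text{if }\wt(x)_1=\wt(x)_2=0,\\
f_{\bar1}f_0(x)\otimes e_0(y)&\text{if $\wt(x)_1=1$ and both of these factors are nonzero},\\
f_{\bar1}e_0(x)\otimes f_0(y)&\text{if $\wt(x)_1=1$ and both of these factors are nonzero},\\
f_{\bar1}(x)\otimes y&\text{otherwise}.
\end{cases}
\end{equation}
Omitting $f_0$ and the two middle cases gives the tensor product of $\q_n$-crystals.

\subsection{Crystal bases}

Our reference here is \cite[\S\S1--2]{G15}. The superalgebra $U:=U_q(\q_n)$ over $\CC((q))$ has even generators $\se_i,\sff_i,q^{\pm k_j}$ and odd generators $\se_{\bar i},\sff_{\bar i},\sk_{\bar j}$, for $i\in[n-1]$ and $j\in[n]$. It has a triangular decomposition $U=U^-U^0U^+$. The three factors are generated by the $\sff_i,\sff_{\bar i}$, by the $q^{\pm k_j},\sk_{\bar j}$, and by the $\se_i,\se_{\bar i}$, respectively. The elements $\sk_{\bar j}$ preserve weights, anticommute, and satisfy $\sk_{\bar j}^2=(q^{2k_j}-q^{-2k_j})/(q^2-q^{-2})$.

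A finite-dimensional weight supermodule $M$ is \defn{polynomial} if its weights lie in $\NN^n$ and $\sk_{\bar j}$ kills $M_\mu$ whenever $\mu_j=0$. These modules form a semisimple category $\cO$. We call $M\neq0$ a \defn{highest weight module} of highest weight $\lambda$ if it is generated by $M_\lambda$ and all $\se_i$ and $\se_{\bar i}$ kill $M_\lambda$. Such a module need not be irreducible. A \defn{lattice} in $M$ is the $\CC[[q]]$-span of a basis of weight vectors.

The \defn{Kashiwara operators} on $M$ are the usual operators $\te_i$ and $\tf_i$ for $i\in[n-1]$, defined by the $U_q(\gl_n)$-action \cite{Kas}, together with the odd operators
\[
\tk:=q^{k_1-1}\sk_{\bar1},\qquad
\te_{\bar1}:=-(\se_1\sk_{\bar1}-q\sk_{\bar1}\se_1)q^{k_1-1},\qquad
\tf_{\bar1}:=-(\sk_{\bar1}\sff_1-q\sff_1\sk_{\bar1})q^{k_2-1}.
\]
Every Kashiwara operator acts on $M$ as an element of $U$. For the even ones this follows from the density theorem. Indeed, $M$ is semisimple over the $i$th copy of $U_q(\mathfrak{sl}_2)$, and $\te_i$ and $\tf_i$ commute with all endomorphisms of $M$ over that subalgebra.

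A \defn{crystal basis} $(L,B,l)$ of $M$ \cite[Def.~2.2]{G15} consists of a lattice $L$ stable under the Kashiwara operators, a crystal $B$ with edge labels $I$, and a decomposition $L/qL=\bigoplus_{b\in B}l_b$ into nonzero subspaces $l_b\subseteq(L/qL)_{\wt(b)}$. The operator $\tk$ must preserve each $l_b$. For $i\in I$, the operator $\tf_i$ must map $l_b$ isomorphically onto $l_{f_i(b)}$, or kill $l_b$ if $f_i(b)=0$, and likewise for $\te_i$. As with modules, $L$ and the $l_b$ are understood to be $\mathbb{Z}/2$-graded.

Since $\tk^2=(1-q^{4k_1})/(1-q^4)$, the operator $\tk$ is an involution of $l_b$ if $\wt(b)_1>0$. It is zero on $l_b$ otherwise. For $i\in[n-1]$, the two isomorphisms attached to an $i$-edge are mutually inverse \cite[Rem.~2.6]{G15}.

To match \cite{MT}, we use the opposite of the comultiplication in \cite{G10,G15}. This only reverses the order of all tensor factors.

\begin{theorem}[{See \cite[Thms.~3.3 and 4.1]{G10}, with proofs in \cite{G15}}]\label{basis-thm}
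The following holds.
\begin{enumerate}
\item[(a)] Every module in $\cO$ has a crystal basis, and each $B(\lambda)$ is the crystal of some crystal basis.
\item[(b)] Every crystal basis is a direct sum of crystal bases of highest weight submodules, one for each component of its crystal. A summand of highest weight $\lambda$ has crystal isomorphic to $B(\lambda)$.
\item[(c)] Crystal bases $(L,B,l)$ of $M$ and $(L',B',l')$ of $M'$ give a crystal basis of $M\otimes M'$, with lattice $L\otimes L'$, crystal $B\otimes B'$, and spaces $l_b\otimes l'_{b'}$.
\end{enumerate}
\end{theorem}

The grading causes no difficulty in part (a), as the crystal basis of a highest weight module is generated by homogeneous operators from a lattice in $M_\lambda$, which may be chosen graded.

\section{Kashiwara operators on tensor products}\label{tensor-sect}

Theorem~\ref{basis-thm}(c) records which summand each Kashiwara operator maps to. We need the linear maps themselves. In our convention, the formulas in the proof of \cite[Thm.~3.3]{G10} read
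\begin{equation}\label{delta-eq}
\begin{aligned}
\Delta(\tk)&=\tk\otimes1+q^{2k_1}\otimes\tk,\\
\Delta(\te_{\bar1})&=\te_{\bar1}\otimes1+q^{k_1+k_2}\otimes\te_{\bar1}-(1-q^2)\,\se_1q^{2k_1}\otimes\tk,\\
\Delta(\tf_{\bar1})&=\tf_{\bar1}\otimes1+q^{k_1+k_2}\otimes\tf_{\bar1}-(1-q^2)\,\sff_1q^{k_1+k_2-1}\otimes\tk.
\end{aligned}
\end{equation}
The last term of $\Delta(\tf_{\bar1})$ is invisible in the $\q_n$-crystal, but it can survive at $q=0$. It will account for the two middle cases of \eqref{mt-eq}.

\begin{lemma}\label{tensor-lem}
In the setting of Theorem~\ref{basis-thm}(c), let $\mu:=\wt(b)$. The following holds on $l_b\otimes l'_{b'}$.
\begin{enumerate}
\item[(a)] For $i\in[n-1]$, the operator $\tf_i$ acts as $\tf_i\otimes1$ if $\varepsilon_i(b)\geq\varphi_i(b')$, and as $1\otimes\tf_i$ otherwise.
\item[(b)] The operator $\tk$ acts as $\tk\otimes1$ if $\mu_1>0$, and as $1\otimes\tk$ otherwise.
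\item[(c)] The operator $\tf_{\bar1}$ acts as $1\otimes\tf_{\bar1}$ if $\mu_1=\mu_2=0$, as $(\tf_{\bar1}\tk\otimes1)(\tk\otimes1-1\otimes\tk)$ if $\mu_1=1$, and as $\tf_{\bar1}\otimes1$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
The spaces $l_b$ have bases that together form a $U_q(\gl_n)$-crystal basis \cite[Rem.~2.5]{G15}, so (a) is Kashiwara's tensor product rule. Part (b) is immediate from \eqref{delta-eq}.

For (c), let $g$ be the restriction of $\sff_1q^{k_1+k_2-1}$ to $M_\mu$. If $\mu_1=0$, then $g$ and $\tf_{\bar1}$ vanish on $M_\mu$, because all weights lie in $\NN^n$. If $\mu_1=1$, then $\sk_{\bar1}\sff_1$ kills $M_\mu$. Hence $\tf_{\bar1}=q^{\mu_2}\sff_1\sk_{\bar1}=g\tk$ on $M_\mu$, and so $g=\tf_{\bar1}\tk$.

Suppose $\mu_1\geq2$ and $v\in L_\mu$. Write $v=\sum_s\sff_1^{(s)}v_s$ with $\se_1v_s=0$. Each $v_s$ lies in $L$, since $L$ is stable under $\te_1$ and $\tf_1$. Also $v_s=0$ for $s>\mu_2$, since its weight would have a negative coordinate. As $\sff_1\sff_1^{(s)}=(q^{s}+q^{s-2}+\dots+q^{-s})\sff_1^{(s+1)}$, we get $\sff_1v\in q^{-\mu_2}L$. Thus $gv\in q^{\mu_1-1}L\subseteq qL$. Substituting these three cases into \eqref{delta-eq} gives (c).
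\end{proof}

The vector representation $V$ has a crystal basis with crystal $\cW_n(1)$ in which each $l_j$ is a copy of $\CC^{1|1}$ \cite[Ex.~2.4]{G15}. Let $c$ be the odd involution that exchanges the two basis vectors of $\CC^{1|1}$. Where they are nonzero, $\se_i$, $\te_i$, and $\tf_i$ for $i\in[n-1]$ act as the identity of $\CC^{1|1}$, while $\tk$, $\te_{\bar1}$, and $\tf_{\bar1}$ act as $c$.

Therefore $V^{\otimes m}$ has a crystal basis with crystal $\cW_n(m)$ in which every $l_w$ is identified with $T:=(\CC^{1|1})^{\otimes m}$. Let $c_j\in\End(T)$ act as $c$ on the $j$th factor. By the sign rule, $c_1,\dots,c_m$ are anticommuting odd involutions.

\begin{corollary}\label{word-cor}
Let $w\in\cW_n(m)$, and let $j<k$ be the positions of the first two letters equal to $1$ in $w$, when these exist.
\begin{enumerate}
\item[(a)] For $i\in[n-1]$, both isomorphisms attached to an $i$-edge are the identity of $T$.
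\item[(b)] If $j$ exists, then $\tk$ acts on $l_w$ as $c_j$.
\item[(c)] Both isomorphisms attached to an edge $w\xrightarrow{\bar1}w'$ equal $c_j-c_k$ if $k$ exists, and $c_j$ if not.
\end{enumerate}
\end{corollary}

\begin{proof}
Write $V^{\otimes m}=V\otimes V^{\otimes(m-1)}$ and use induction on $m$. Lemma~\ref{tensor-lem} gives every claim except the one about $\te_{\bar1}$. The word $w'$ does not begin with $1$. By \eqref{delta-eq}, the operator $\te_{\bar1}$ acts on $l_{w'}$ as $c\otimes1-1\otimes\tk$ if $w'$ begins with $2$, and as $1\otimes\te_{\bar1}$ otherwise. The remaining claim follows.
\end{proof}

\section{Monodromy}\label{mono-sect}

\subsection{Walks and frames}

Fix a crystal basis $(L,B,l)$. A \defn{walk} in $B$ may traverse edges in either direction. A walk $p$ from $a$ to $b$ determines a homogeneous isomorphism $\rho(p):l_a\to l_b$, obtained by applying $\tf_i$ for each forward step and $\te_i$ for each backward step. Let $p^*$ denote the reversed walk.

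If $\wt(a)_1>0$, then $p$ defines a line
\[
\gamma(p):=\CC\cdot\rho(p)\,\tk\,\rho(p)^{-1}\subseteq\End(l_b).
\]
The \defn{frame} $\Gamma_b$ is the set of all these lines, as $p$ varies over the walks that end at $b$ and start at a vertex with $\wt(a)_1>0$. If $p'$ is a walk from $b$ to $b'$, then conjugation by $\rho(p')$ sends $\gamma(p)$ to the line of the concatenated walk. We call the resulting map $p'_*:\Gamma_b\to\Gamma_{b'}$ the \defn{transport} along $p'$.

\begin{theorem}\label{mono-thm}
Identify a component of $B$ with $B(\lambda)$. Let $b\in B(\lambda)$ and $\ell:=\ell(\lambda)$.
\begin{enumerate}
\item[(a)] For every walk $p$ in $B(\lambda)$, the map $\rho(p^*)\rho(p)$ is a nonzero scalar.
\item[(b)] The frame $\Gamma_b$ consists of $\ell$ lines, spanned by anticommuting odd involutions. The algebra that they generate contains $\rho(p)$ for every closed walk $p$ at $b$.
\item[(c)] Every permutation of $\Gamma_b$ is the transport along some closed walk.
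\item[(d)] For $i\in[\ell]$, let $p_i$ be the walk from $\sigma_1\cdots\sigma_{i-1}(b_\lambda)$ to $b_\lambda$ that undoes each $\sigma_s$ using $s$-edges. Then $\Gamma_{b_\lambda}=\{\gamma(p_1),\dots,\gamma(p_\ell)\}$.
\item[(e)] Whether two walks in $B(\lambda)$ define the same line is independent of the crystal basis.
\end{enumerate}
\end{theorem}

By part (e), the frames and their transport maps depend only on $\lambda$.

\begin{example}
Let $n=2$ and $\lambda=(2,1)$. The words $121$ and $221$ form a copy of $B(\lambda)$, and they are joined by both a $1$-edge and a $\bar1$-edge. The operator $\tk$ acts as $c_1$ on $l_{121}$ and as $c_3$ on $l_{221}$. The closed walk through the two edges acts as $c_1-c_3$. Both frames are $\{\CC c_1,\CC c_3\}$, and this walk exchanges the two lines.
\end{example}

\subsection{A dimension bound}

The proof of Theorem~\ref{mono-thm} compares an upper bound from representation theory with a lower bound from words. We begin with the upper bound.

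\begin{lemma}\label{dim-lem}
Let $L$ be a lattice in a highest weight module $M\in\cO$ of highest weight $\lambda$. For $u\in U$ with $uL\subseteq L$, let $[u]$ be the endomorphism of $L_\lambda/qL_\lambda$ given by applying $u$ and projecting to weight $\lambda$. The maps $[u]$ form a complex vector space of dimension at most $2^{\ell(\lambda)}$.
\end{lemma}

\begin{proof}
By the triangular decomposition, applying $u$ to $M_\lambda$ and projecting back has the same effect as some element of $U^0$. On $M_\lambda$ the elements $q^{\pm k_j}$ and $\sk_{\bar j}^2$ are scalars, and $\sk_{\bar j}=0$ for $j>\ell(\lambda)$. So the image of $U^0$ in $\End(M_\lambda)$ has dimension at most $2^{\ell(\lambda)}$.

Before reduction modulo $q$, the maps in question therefore form a $\CC[[q]]$-submodule of $\End(L_\lambda)$ of rank at most $2^{\ell(\lambda)}$. This submodule is free since $\CC[[q]]$ is a principal ideal domain, and the reductions of a basis span all of the $[u]$.
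\end{proof}

Let $R_b\subseteq\End(l_b)$ be the algebra generated by two families of maps:
\begin{itemize}
\item the maps $\rho(p)$, for closed walks $p$ at $b$;
\item the maps $\rho(p)\tk\rho(p^*)$, for walks $p$ to $b$ from a vertex $a$ with $\wt(a)_1>0$.
\end{itemize}
Now take two crystal bases, each with a component identified with $B(\lambda)$, and let $b\in B(\lambda)$. The generators of the two algebras $R_b$ and $R'_b$ are indexed by the same walks. Let $D_b\subseteq R_b\times R'_b$ be the algebra generated by the pairs of corresponding generators.

\begin{lemma}\label{diag-lem}
One has $\dim D_b\leq2^{\ell(\lambda)}$. In particular $\dim R_b\leq2^{\ell(\lambda)}$.
\end{lemma}

\begin{proof}
By Theorem~\ref{basis-thm}(b), we may assume that both crystals equal $B(\lambda)$ and that both modules have highest weight $\lambda$. Their direct sum is again a highest weight module. The $\lambda$-weight space of its lattice reduces to $l_{b_\lambda}\oplus l'_{b_\lambda}$.

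Choose a walk $p$ from $b$ to $b_\lambda$, and let $\rho$ refer to both summands at once. Then $x\mapsto\rho(p)x\rho(p^*)$ is an injective linear map from $D_b$ to $\End(l_{b_\lambda}\oplus l'_{b_\lambda})$. Each of its values is induced by a linear combination of products of Kashiwara operators, and so has the form $[u]$. Now apply Lemma~\ref{dim-lem}.
\end{proof}

\subsection{Frames of words}

Consider the crystal basis of $V^{\otimes m}$. For a walk $p$ in $\cW_n(m)$, let $\pi_p$ be the permutation of $[m]$ obtained by composing the transpositions $(j,k)$ of Corollary~\ref{word-cor}(c) along the $\bar1$-edges of $p$. Edges for which $k$ does not exist contribute nothing. By Lemma~\ref{cliff-lem}(b) and Corollary~\ref{word-cor},
\begin{equation}\label{perm-eq}
\rho(p)\,c_j\,\rho(p)^{-1}=\pm c_{\pi_p(j)}\qquad\text{for all }j\in[m].
\end{equation}
Hence $\Gamma_w=\{\CC c_j:j\in A(w)\}$ for some set $A(w)\subseteq[m]$, whose elements we call the \defn{active positions} of $w$. The position of the first $1$ is active. If $p$ goes from $w$ to $w'$, then $\pi_p$ maps $A(w)$ bijectively onto $A(w')$.

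\begin{proposition}\label{word-prop}
Theorem~\ref{mono-thm}(a)--(d) holds for $V^{\otimes m}$, and $\dim R_w=2^{\ell(\lambda)}$ if $w$ lies in a copy of $B(\lambda)$. If $p$ is a closed walk at $w$, then $\pi_p$ fixes every position outside $A(w)$.
\end{proposition}

\begin{proof}
Part (a) follows from Corollary~\ref{word-cor}, since $c_j^2=1$ and $(c_j-c_k)^2=2$. Consequently the claims other than (d) can be moved along walks, and it is enough to prove them for one word in each component.

Fix a component isomorphic to $B(\lambda)$ and start with the word in Theorem~\ref{q-thm}(b). Its letters are $n-\ell+1,\dots,n$. If a word does not contain $s$, then a power of $e_s$ changes every $s+1$ to $s$. We may therefore subtract $n-\ell$ from all letters without leaving the component. The resulting word $w$ has weight $(\lambda_\ell,\dots,\lambda_1,0,\dots,0)$. For $s<\ell$, each prefix of $w$ has more letters $s+1$ than letters $s$, unless it has neither. If $a_t$ is the position of the first $t$ in $w$, then it follows that $a_\ell<\dots<a_2<a_1$.

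Fix $t\in[\ell]$ and apply positive powers of $e_{t-1},e_{t-2},\dots,e_1$ to $w$, in this order. We claim that the first application of each $e_s$ changes position $a_t$.

By induction, just before this application position $a_t$ holds $s+1$, and all earlier positions hold letters greater than $t$. Moreover, the letters $s$ are exactly where they were in $w$, and every letter $s+1$ of $w$ is still present. So every prefix of length at least $a_t$ has more letters $s+1$ than letters $s$. For $s+1=t$ this is the property of $w$ noted above, and for $s+1<t$ it holds because position $a_t$ supplies an extra $s+1$. Thus the left parenthesis in position $a_t$ comes first and is never closed. This proves the claim.

The word at the end of this process has its first $1$ in position $a_t$. As no $\bar1$-edges were used, we conclude that $a_t\in A(w)$. The algebra $R_w$ contains $c_j$ for all $j\in A(w)$, so Lemmas~\ref{cliff-lem}(a) and \ref{diag-lem} give
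\[
2^\ell\leq2^{|A(w)|}\leq\dim R_w\leq2^\ell.
\]
Therefore $A(w)=\{a_1,\dots,a_\ell\}$, and the $c_{a_t}$ generate $R_w$. This proves (b) and the dimension formula. If $p$ is a closed walk at $w$, then $\rho(p)$ is a homogeneous element of $R_w$. It supercommutes with $c_j$ for $j\notin A(w)$, so $\pi_p(j)=j$ by \eqref{perm-eq}.

For (c), let $2\leq t\leq\ell$ and $v:=e_2\cdots e_{t-1}(w)$. Both $e_1$ and $e_{\bar1}$ change position $a_t$ of $v$ from $2$ to $1$. The first two letters equal to $1$ in the result are in positions $a_t$ and $a_1$. Walking from $w$ to $v$, around this double edge, and back to $w$ therefore gives the transposition $(a_t,a_1)$. These transpositions generate the symmetric group of $A(w)$.

For (d), let $i\in[\ell]$ and $t:=\ell+1-i$. In the expression $\sigma_1\cdots\sigma_{t-1}(w)$, each $\sigma_s$ acts as a positive power of $e_s$. This word thus has its first $1$ in position $a_t$. Its weight and the weight of $\sigma_1\cdots\sigma_{i-1}(b_\lambda)$ are rearrangements of $\lambda$ with the same first entry $\lambda_i$. Each rearrangement of $\lambda$ is the weight of just one element of $B(\lambda)$, so the two words are related by $\sigma_2,\dots,\sigma_{n-1}$. These operators do not affect the letters equal to $1$. Since $\rho(p_i)$ is the identity of $T$, we get $\gamma(p_i)=\CC c_{a_t}$, as needed.
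\end{proof}

\begin{proof}[Proof of Theorem~\ref{mono-thm}]
Apply Lemma~\ref{diag-lem} to the given crystal basis and to a copy of $B(\lambda)$ in $\cW_n(m)$. Use primes for objects attached to the latter. The projection $D_b\to R'_b$ is onto and $\dim R'_b=2^\ell$, so it is an isomorphism. Hence there is an algebra homomorphism $\phi_b:R'_b\to R_b$ that sends each generator to its counterpart.

Applying these homomorphisms to $\rho'(p^*)\rho'(p)$ proves (a), with the same scalar for both bases. It follows that $\phi_b$ sends $\rho'(p)\tk\rho'(p)^{-1}$ to $\rho(p)\tk\rho(p)^{-1}$ for every walk $p$ defining a line of $\Gamma_b$. So the lines of $\Gamma_b$ are spanned by the elements $\phi_b(c_j)$ with $j\in A(b)$. These are anticommuting odd involutions, and they are linearly independent by Lemma~\ref{cliff-lem}(a). Thus $\gamma'(p)\mapsto\gamma(p)$ is a well-defined bijection $\Gamma'_b\to\Gamma_b$, which proves (e). These bijections commute with transport, so (b), (c), and (d) follow from Proposition~\ref{word-prop}.
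\end{proof}

\section{Colored crystals}\label{color-sect}

Let $C$ be any palette and let $\lambda\in\NN^n$ be a strict partition.

\begin{definition}
Let $\cB^C(\lambda)$ be the set of pairs $(b,\xi)$ with $b\in B(\lambda)$ and $\xi:\Gamma_b\to C$, weighted by $\wt(b)$. For $i\in I$, the operators $e_i$ and $f_i$ move $b$ along an edge $p$ and replace $\xi$ by $\xi\circ p_*^{-1}$. For $s\in J$, the operators $e_s$ and $f_s$ act on the value of $\xi$ at the line $\CC\tk$, and give $0$ if $\wt(b)_1=0$.
\end{definition}

This is a crystal by Theorem~\ref{mono-thm}(a), and it depends only on $C$ and $\lambda$ by Theorem~\ref{mono-thm}(e). The \defn{content} of $(b,\xi)$ is the multiset of the $\ell(\lambda)$ components of $C$ that contain the values of $\xi$.

\begin{proposition}\label{model-prop}
Two elements of $\cB^C(\lambda)$ lie in the same component if and only if they have the same content. The highest weight elements are the pairs $(b_\lambda,\xi)$ in which every value of $\xi$ is a source.
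\end{proposition}

\begin{proof}
All operators preserve content. For the converse, since $B(\lambda)$ is connected, it suffices to connect elements lying over the same $b$. We can apply $e_s$ or $f_s$ to the value of $\xi$ at any one line $\gamma(p)$, by following $p^*$, applying that operator, and returning along $p$. We can also permute the values of $\xi$ arbitrarily, by Theorem~\ref{mono-thm}(c). These moves connect any two maps with the same content.

The projection to $B(\lambda)$ commutes with $e_i$ and $f_i$ for $i\in I$, so $(b,\xi)$ is $\q_n$-highest exactly when $b=b_\lambda$. The weight of $\sigma_1\cdots\sigma_{i-1}(b_\lambda,\xi)$ has first coordinate $\lambda_i$. For $i>\ell(\lambda)$ this element is killed by every $e_s$ with $s\in J$. For $i\leq\ell(\lambda)$ its color at $\CC\tk$ is $\xi(\gamma(p_i))$. The second claim now follows from Theorem~\ref{mono-thm}(d).
\end{proof}

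\begin{theorem}\label{class-thm}
Up to isomorphism, the connected normal $C$-crystals are the components of the crystals $\cB^C(\lambda)$.
\end{theorem}

\begin{proof}
Let $\cX\subseteq\cW_n^C(m)$ be the set of colored words lying over a copy of $B(\lambda)$ in $\cW_n(m)$. Identify $\Gamma_w$ with $A(w)$. By \eqref{perm-eq}, the surjection $\cX\to\cB^C(\lambda)$ given by $(w,\chi)\mapsto(w,\chi|_{A(w)})$ commutes with all crystal operators. It therefore maps each component onto a component, and it remains to show that it is injective on components.

Suppose a walk in $\cX$ joins $(w,\chi)$ to $(w,\chi')$. Deleting its steps with labels in $J$ leaves a closed walk $p$ at $w$. The deleted steps only change colors in active positions. A color that starts in a position $j\notin A(w)$ stays in inactive positions throughout, so it arrives unchanged in position $\pi_p(j)$. Since $\pi_p(j)=j$ by Proposition~\ref{word-prop}, the maps $\chi$ and $\chi'$ agree outside $A(w)$. This proves injectivity.
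\end{proof}

\begin{proof}[Proof of Theorem~\ref{color-thm}]
If $C$ is connected with a unique source, then $\cB^C(\lambda)$ is connected and has a unique highest weight element, by Proposition~\ref{model-prop}. It has $r^{\ell(\lambda)}$ elements over each $b\in B(\lambda)$, so its character is $r^{\ell(\lambda)}P_\lambda$. The other claims follow from Theorem~\ref{class-thm} and the linear independence of the $P_\lambda$.
\end{proof}

We write $\cB^+(\lambda)$ for $\cB^{C^+}(\lambda)$, and identify its elements with pairs $(b,S)$, where $S\subseteq\Gamma_b$ is the set of primed lines. Then $f_0$ adds $\CC\tk$ to $S$ and $e_0$ removes it, whenever this is possible.

\begin{proof}[Proof of Corollary~\ref{branch-cor}]
Deleting the $0$-edges of $\cB^+(\lambda)$ amounts to deleting the edge of $C^+$. By Proposition~\ref{model-prop}, the components are then the sets on which $|S|$ has a fixed value $k$. Such a component has $\binom{\ell(\lambda)}{k}$ elements over each $b$, and the same number of $\q_n$-highest elements. If this number is $1$, then the component is isomorphic to $B(\lambda)$. Otherwise it is not normal, by Theorem~\ref{q-thm}.
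\end{proof}

\section{Extended crystal bases}\label{ext-sect}

This section proves Theorem~\ref{main-thm}. Fix a crystal basis $(L,B,l)$.

\subsection{Existence and uniqueness}

Suppose $\wt(b)_1>0$. If $y\in\End(l_b)$ is homogeneous and supercommutes with $\tk$, then
\begin{equation}\label{zero-eq}
E_0(y)=0,\qquad F_0(y)=\tk y,\qquad E_0(\tk y)=y,\qquad F_0(\tk y)=0.
\end{equation}
By Lemma~\ref{cliff-lem}(a), these formulas determine $E_0$ and $F_0$ on $\End(l_b)$. In particular $E_0^2=F_0^2=0$ and $E_0F_0+F_0E_0=1$ on this space, while $E_0+F_0$ is left multiplication by $\tk$. This is the $\gl_{1|1}$-structure anticipated in \cite[\S1.4]{MT}.

\begin{lemma}\label{sign-lem}
If $x\in\End(l_b)$ spans a line in an extension, then $x$ commutes up to sign with the elements of each line in $\Gamma_b$.
\end{lemma}

\begin{proof}
An extension is closed under conjugation by the maps $\rho(p)$, so by Theorem~\ref{mono-thm}(a) it suffices to treat the line $\CC\tk$ when $\wt(b)_1>0$. Write $x=y+\tk y'$, where $y$ and $y'$ are homogeneous and supercommute with $\tk$. Then $y=E_0F_0(x)$ and $\tk y'=F_0E_0(x)$. If both were nonzero, the extension would contain three distinct lines in a plane, contrary to linear independence. So $x=y$ or $x=\tk y'$.
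\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}(a), (b), and (c)]
The operators \eqref{EF-eq} respect the decomposition of $B$ into components, so we may assume that $B=B(\lambda)$. For $S\subseteq\Gamma_b$, let $\gamma_S$ be a product of involutions spanning the lines in $S$. This is well-defined up to sign. Let $Z_b$ be the span of the homogeneous maps that supercommute with all lines in $\Gamma_b$. By Lemma~\ref{cliff-lem}(a) and Theorem~\ref{mono-thm}(b),
\begin{equation}\label{decomp-eq}
\End(l_b)=\bigoplus_{S\subseteq\Gamma_b}\gamma_SZ_b.
\end{equation}

If $p$ is a walk from $b$ to $b'$, then conjugation by $\rho(p)$ maps $Z_b$ onto $Z_{b'}$. If $p$ is closed, then Theorem~\ref{mono-thm}(b) shows that this conjugation multiplies each homogeneous $z\in Z_b$ by $(-1)^{|\rho(p)||z|}$. Hence a nonzero homogeneous $z\in Z_{b_\lambda}$ determines a line $\CC z_b\subseteq Z_b$ for every $b$, independently of the walk used to reach $b$. Set
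\[
\cB_z:=\{\CC\gamma_Sz_b:b\in B,\ S\subseteq\Gamma_b\}.
\]
These lines are linearly independent by \eqref{decomp-eq}. For $i\in I$, the operators $E_i$ and $F_i$ act on them by moving $b$ and transporting $S$. By \eqref{zero-eq}, the operator $F_0$ adds $\CC\tk$ to $S$ and $E_0$ removes it, and each gives zero when this is impossible. Thus $\cB_z$ is an extension isomorphic to $\cB^+(\lambda)$.

By Lemmas~\ref{cliff-lem}(a) and \ref{sign-lem}, each line of any extension lies in one summand of \eqref{decomp-eq}, and so belongs to some $\cB_z$. As $\cB^+(\lambda)$ is connected, the component of that line is $\cB_z$. Part (a) now follows from the results of Section~\ref{color-sect} for the palette $C^+$.

The extension generated by the identity maps is $\cB_z$ with $z=1$. By Theorem~\ref{basis-thm}(a), every finite union of crystals $B(\lambda)$ comes from a crystal basis. This proves (b).

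By \eqref{decomp-eq}, the complete extensions are the sets $\bigsqcup_z\cB_z$ in which $z$ runs over a homogeneous basis of $Z_{b_\lambda}$. Any two such bases are related by an even linear automorphism $g$ of $Z_{b_\lambda}$. Moving $g$ along a walk gives an automorphism $g_b$ of $Z_b$. This does not depend on the walk, because closed walks act on $Z_{b_\lambda}$ by the identity or by the parity operator, and both commute with $g$. The map $\gamma_Sz\mapsto\gamma_Sg_b(z)$ for $z\in Z_b$ is then an automorphism of $\cE$ that commutes with \eqref{EF-eq} and carries one extension to the other. This proves (c).
\end{proof}

\begin{example}
For the vector representation, the extension in part (b) consists of the lines $\CC1$ and $\CC c$ in each $\End(l_j)$. These are the elements $j$ and $j'$ of $\BB_n^+$. In $V\otimes V$, the word $11'$ is the line $\CC c_2\subseteq\End(l_{11})$. Since $\tf_{\bar1}$ acts on $l_{11}$ as $c_1-c_2$, this line is sent to $\CC c_1\subseteq\End(l_{21})$. So $f_{\bar1}(11')=2'1$, in agreement with \eqref{mt-eq}.
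\end{example}

\subsection{Tensor products}

\begin{proof}[Proof of Theorem~\ref{main-thm}(d)]
Let $x\in\End(l_b)$ and $y\in\End(l'_{b'})$ span lines of $\cB$ and $\cB'$. The lines $\CC(x\otimes y)$ are linearly independent and satisfy (E1). We compute the operators on them with Lemma~\ref{tensor-lem}, ignoring signs.

For $i\in[n-1]$, the lines $\CC x$ and $\CC y$ have the same values of $\varepsilon_i$ and $\varphi_i$ as $b$ and $b'$. So $F_i$ acts on the factor prescribed in Section~\ref{words-sect}. By Lemma~\ref{tensor-lem}(b) and the sign rule, $E_0$ and $F_0$ act on $x$ if $\wt(b)_1>0$, and on $y$ otherwise.

Next consider $F_{\bar1}$. If $\wt(b)_1\neq1$, or $\wt(b')_1=0$, or $f_{\bar1}(b)=0$, then the middle cases of \eqref{mt-eq} do not occur, and Lemma~\ref{tensor-lem}(c) gives the first or last case. Assume instead that $\wt(b)_1=1$, $\wt(b')_1>0$, and $f_{\bar1}(b)\neq0$. By Lemma~\ref{sign-lem} we can write $x=\tk^\alpha x_0$ and $y=\tk^\beta y_0$, where $\alpha,\beta\in\{0,1\}$ and both $x_0$ and $y_0$ supercommute with $\tk$.

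The maps $\tk\otimes1$ and $1\otimes\tk$ are anticommuting odd involutions that supercommute with $x_0\otimes y_0$. By Lemma~\ref{cliff-lem}(b), conjugation by their difference sends $x\otimes y$ to $\pm\tk^\beta x_0\otimes\tk^\alpha y_0$. A further conjugation by $\tk\otimes1$ changes only the sign. Therefore
\[
F_{\bar1}(x\otimes y)=\pm F_{\bar1}(\tk^\beta x_0)\otimes\tk^\alpha y_0.
\]
By \eqref{zero-eq}, this is the second case of \eqref{mt-eq} if $(\alpha,\beta)=(0,1)$, the third case if $(\alpha,\beta)=(1,0)$, and the last case if $\alpha=\beta$.

It remains to treat $E_i$ for $i\in I$. By part (a), the number of lines of an extension over a vertex is constant on components. So there are equally many product lines over the two ends of an $i$-edge in $B\otimes B'$. The operator $F_i$ maps the first set injectively, and hence bijectively, to the second. Its inverse is $E_i$, by Theorem~\ref{mono-thm}(a).
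\end{proof}

\section{Obstructions}\label{obstruct-sect}

\subsection{Splittings of modules}

\begin{definition}
Let $\cB$ be a normal $\qq_n$-crystal. A \defn{splitting} of $M\in\cO$ indexed by $\cB$ consists of a lattice $L$, a decomposition $L/qL=\bigoplus_{x\in\cB}l_x$ into nonzero subspaces $l_x\subseteq(L/qL)_{\wt(x)}$, and elements $u_0$ and $u_i^\pm$ $(i\in I)$ of $U$ that preserve $L$. With the convention $l_0:=0$, these must satisfy
\[
u_i^+l_x=l_{e_i(x)},\qquad u_i^-l_x=l_{f_i(x)},\qquad u_0l_x=l_{e_0(x)}+l_{f_0(x)}\qquad\text{for all }x\in\cB.
\]
\end{definition}

The proposal in \cite[\S1.4]{MT} asks for a splitting that refines a crystal basis and uses the Kashiwara operators. By Theorem~\ref{basis-thm}(b), any splitting that refines a crystal basis restricts to splittings of highest weight submodules. So Theorem~\ref{split-thm} excludes it for every module having a constituent with $\ell(\lambda)\geq2$.

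\begin{proof}[Proof of Theorem~\ref{split-thm}]
Suppose that $M$ has a splitting and that $\ell:=\ell(\lambda)\geq2$. Some component of $\cB$ contains an element of weight $\lambda$, and this component is isomorphic to some $\cB^+(\mu)$. Each of $\lambda$ and $\mu$ is then a weight of a highest weight module whose highest weight is the other, so $\mu=\lambda$. Write $l_S$ for the summand indexed by the element $(b_\lambda,S)$ of this component.

As $\cB^+(\lambda)$ is connected, for each $S\subseteq\Gamma_{b_\lambda}$ there is a product $g_S$ of the elements $u_0$ and $u_i^\pm$ with $g_Sl_\varnothing=l_S$. Take $g_\varnothing=1$. Choose distinct lines $\gamma,\gamma'\in\Gamma_{b_\lambda}$. By Theorem~\ref{mono-thm}(c), there is also a product $h$ of the $u_i^\pm$ with $hl_\varnothing=l_\varnothing$ and $hl_{\{\gamma\}}=l_{\{\gamma'\}}$.

Suppose $a[h]+\sum_Sa_S[g_S]=0$ for some complex numbers $a$ and $a_S$. Restricting this relation to $l_\varnothing$ shows that $a_S=0$ for $S\neq\varnothing$. Restricting what remains to $l_{\{\gamma\}}$ shows that $a=a_\varnothing=0$. We have found $2^\ell+1$ linearly independent maps $[u]$, which contradicts Lemma~\ref{dim-lem}.

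For the converse, the case $\ell=0$ is trivial. If $\ell=1$, choose a crystal basis of $M$. All components of its crystal are copies of $B(\lambda)$. Each $\Gamma_b$ is a single line spanned by an odd involution, so the even and odd parts of $l_b$ are both nonzero. Assign these parts to $(b,\varnothing)$ and $(b,\Gamma_b)$, respectively. Let $u_0:=\tk$, $u_{\bar1}^+:=\tk\te_{\bar1}$, and $u_{\bar1}^-:=\tf_{\bar1}\tk$. For $i\in[n-1]$, let $u_i^+$ and $u_i^-$ be elements acting as $\te_i$ and $\tf_i$. Every $u_i^\pm$ preserves parity and $u_0$ reverses it, so this is a splitting indexed by a union of copies of $\cB^+(\lambda)$.
\end{proof}

\subsection{Other Lie superalgebras}

One might instead look for a different Lie superalgebra whose irreducible tensor modules have the characters $Q_\lambda$. This fails as well.

\begin{proposition}\label{lie-prop}
Let $n\geq3$, and let $\g$ be a complex Lie superalgebra whose even part contains $\gl_n$. Suppose $W$ is a $\g$-supermodule that is isomorphic to $\CC^n\oplus\CC^n$ over $\gl_n$. Then some tensor power of $W$ has a composition factor whose character is not a Schur $Q$-polynomial.
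\end{proposition}

\begin{proof}
Assume otherwise. Write $W=\CC^n\otimes Y$ for a two-dimensional superspace $Y$, and replace $\g$ by its image in $\gl_n\otimes\End(Y)$. If $Y$ is purely even or purely odd, then $W^{\otimes2n}$ has a one-dimensional submodule of nonzero weight. This is impossible, since $Q_\lambda$ has even coefficients for $\lambda\neq0$. So $Y=\CC^{1|1}$.

Decomposing under $\gl_n$ gives $\g=(\mathfrak{sl}_n\otimes A)\oplus(1\otimes D)$ for graded subspaces $A,D\subseteq\End(Y)$ with $1\in A$ and $[D,A]\subseteq A$. Write $e_{ij}$ for the matrix units. Since $[e_{12}\otimes a,e_{23}\otimes a']=e_{13}\otimes aa'$, the space $A$ is an associative algebra. There are three possibilities: $A=\End(Y)$, or $A$ preserves a homogeneous line, or $A=\CC1\oplus\CC a$ with $a$ odd and invertible.

In the first case $\g$ contains all root vectors of $\gl(W)$. The Schur module of $W$ of shape $(2,1)$ is a simple $\gl(W)$-submodule of $W^{\otimes3}$ \cite{BR,Ser}. It stays simple over $\g$, because any nonzero $\g$-submodule contains the highest weight vector, which generates the module under the negative root vectors. Its character is $Q_{(2)}Q_{(1)}-Q_{(3)}=Q_{(2,1)}+Q_{(3)}$, which is a contradiction.

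For the other cases, let $\lambda:=(3,2,1,0,\dots,0)$. As $Q_\lambda$ occurs in $Q_{(1)}^6$, some composition factor $N$ of $W^{\otimes6}$ has character $Q_\lambda$. Let $\mathfrak{z}\subseteq\g$ be the centralizer of the diagonal subalgebra $\mathfrak{h}\subseteq\gl_n$. By the Poincar\'e--Birkhoff--Witt theorem, the highest weight space $N_\lambda$ is a simple $\mathfrak{z}$-supermodule. Its dimension is $8$.

In the second case, let $\mathfrak{b}\subseteq\End(Y)$ be the stabilizer of the line. The subalgebra $\mathfrak{z}\cap(\mathfrak{h}\otimes\mathfrak{b})$ acts on $W^{\otimes6}$ by triangular matrices, so it preserves a homogeneous line in $N_\lambda$. It contains the even part of $\mathfrak{z}$ and has codimension at most one in $\mathfrak{z}$. Hence $\dim N_\lambda\leq2$.

In the third case, $[D,A]\subseteq A$ forces the even part of $D$ to be scalar. So the even part of $\mathfrak{z}$ is $\mathfrak{h}$, which acts on $N_\lambda$ by scalars. The odd part of $\mathfrak{z}$ lies in the span of the $e_{ii}\otimes a$ and one further element, and $e_{ii}\otimes a$ kills $(W^{\otimes6})_\lambda$ for $i>3$. Thus $N_\lambda$ is a simple supermodule over a Clifford algebra with at most four generators, so $\dim N_\lambda\leq4$. In both cases this contradicts $\dim N_\lambda=8$.
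\end{proof}

\end{document}
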